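\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\Finv}[2]{(#1\mid\mid #2)_F}
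\newcommand{\trop}[2]{\langle #1,#2\rangle_{\rm trop}}

\begin{document}

\title{$F$-invariant from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}

\begin{abstract}
Cao attached two integers, the tropical invariant and the $F$-invariant, to a pair of good elements of a $\mathsf\Lambda$-upper cluster algebra. He showed that (i) both can be computed from $g$-vectors and $F$-polynomials in any seed, and (ii) two cluster monomials multiply to a cluster monomial exactly when their $F$-invariant vanishes. His proof of (ii) depends on scattering diagrams, both through sign-coherence and through the enough $g$-pairs property.

We give a short proof of (i) and (ii) for all skew-symmetrizable cluster algebras. Its only non-trivial input is the Laurent phenomenon. In particular, the sign-coherence of $G$-matrices and the existence of $g$-pairs are proved here rather than quoted.
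\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
The generators of a cluster algebra \cite{FZ02}, its cluster variables, are produced recursively, one cluster at a time. The recursion gives no direct way to decide whether two given cluster variables, or two given cluster monomials, ever occur in a common cluster. Several numerical tests for this are known.

\subsubsection*{Compatibility degrees}
The first test was the compatibility degree of Fomin and Zelevinsky \cite{FZ03}, in finite type. For arbitrary skew-symmetrizable cluster algebras, Cao and Li \cite{CL20} obtained a test from denominator vectors, and Fu and Gyoda \cite{FuG} obtained one from $f$-vectors. Both rest on the \emph{enough $g$-pairs property}, which is deduced in \cite{CL20} from the scattering diagrams of \cite{GHKK18} and a theorem of Muller \cite{Mul16} on their restrictions.

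\subsubsection*{$F$-invariant}
The $F$-invariant of Cao \cite{Cao23} is a test that applies directly to cluster monomials. It is the combinatorial counterpart of the $E$-invariant of \cite{DWZ10} and of the $\mathfrak d$-invariant of \cite{KKKO18}. The purpose of this paper is to give a simpler proof of the main results on it, Theorems 4.10 and 4.19 of \cite{Cao23}.

\subsection{Results (I): Independence of the seed}
The notation is explained in Section \ref{sec:prelim}. Each seed of a $\mathsf\Lambda$-upper cluster algebra carries a skew-symmetric matrix $\Lambda_t$ with $\widetilde B_t^T\Lambda_t=(S\mid{\bf 0})$. A good element $u$ has an extended $g$-vector $\bg_u^t$ and an $F$-polynomial $F_u^t$ at each vertex $t$. For a non-zero polynomial $F=\sum c_\ba\by^\ba$, put $F[\br]=\max\{\ba^T\br\mid c_\ba\neq0\}$.

\begin{theorem}[Theorem \ref{thm:inv}]\label{thm:A}
Let $u,v$ be good elements of a $\mathsf\Lambda$-upper cluster algebra. There is a unique semifield homomorphism $\beta_v\colon\FF_{>0}\to(\ZZ,+,\max)$ with $\beta_v(x_{j;t})=\be_j^T\Lambda_t\bg_v^t$ for all $j$ and $t$. Put $\trop uv=\beta_v(u)$ and $\Finv uv=\trop uv+\trop vu$. Then, for every vertex $w$:
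\begin{itemize}
\item[(i)] $\trop uv=(\bg_u^w)^T\Lambda_w\bg_v^w+F_u^w[(S\mid{\bf 0})\bg_v^w]$;
\item[(ii)] $\Finv uv=F_u^w[(S\mid{\bf 0})\bg_v^w]+F_v^w[(S\mid{\bf 0})\bg_u^w]\geq0$;
\item[(iii)] $\Finv uu=0$ if $u$ is a cluster monomial.
\end{itemize}
\end{theorem}

We attach to each tropical point a degree function on the ambient field and check that it does not depend on the seed (Proposition \ref{pro:deg}). The theorem is then read off from Laurent expansions. The matrix identity behind this check is Cao's \cite[Proposition 4.3]{Cao23}, and viewing tropical points as valuations is standard \cite{FG09,GHK15}. The argument does not use positivity. That positivity can be dropped here was observed by Sakamoto \cite[Section 7]{Sak26}. Another proof that the sum in (ii) is independent of $w$ is given in \cite{CFM26}.

\subsection{Results (II): Products of cluster monomials}
The main simplification concerns the following theorem.

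\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:general}]\label{thm:B}
Let $u,v$ be cluster monomials of a skew-symmetrizable upper cluster algebra. Then $uv$ is a cluster monomial if and only if $\Finv uv=0$.
\end{theorem}

The proof in \cite{Cao23} first quotes from \cite{GHKK18} that cluster monomials are good. It then shows that the $F$-invariant is additive over the factors of a cluster monomial. Two cluster variables are handled either by \cite{FuG}, or by the enough $g$-pairs property and the fact that $g$-vectors determine cluster monomials. Finally, \cite[Theorem 13]{CL20} turns pairwise compatibility into a common cluster.

We use none of these results. Two short inductions along a mutation path take their place.
\begin{itemize}
\item The first (Proposition \ref{pro:cone}) shows that no coordinate of a tropical point can vanish if, at some seed, all its unfrozen coordinates are strictly of one sign. It follows that cluster monomials are compatibly pointed and that $G$-matrices are row sign-coherent.
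\item The second (Proposition \ref{pro:walk}) walks from a seed of $u$ to a seed of $v$ while a second seed follows behind without ever mutating a factor of $u$. If $\Finv uv=0$, the second seed ends at a common cluster.
\end{itemize}

The conclusions of the first induction are known. They were conjectured in \cite{FZ07}, and proved in \cite{DWZ10} for skew-symmetric matrices and in \cite{GHKK18} in general; see also \cite{NZ12}, and \cite{LP22} for an approach by polytopes. A reader who accepts them can skip Section \ref{sec:pointed}. Our proof is close in spirit to \cite{Cao26}, where the linear independence of cluster monomials is deduced from Newton polytopes of Laurent expansions. The conclusion of the second induction is the existence half of the enough $g$-pairs property, in the form recalled in \cite{CGY}. A case distinction similar to ours occurs in the proof of the tropical dualities in \cite{NZ12}. We do not know of an earlier appearance of either induction.

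\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the facts we quote. Section \ref{sec:inv} proves Theorem \ref{thm:A}. Section \ref{sec:pointed} shows that cluster monomials are compatibly pointed, and Section \ref{sec:product} proves Theorem \ref{thm:B}.

\section{Preliminaries on cluster algebras}\label{sec:prelim}

Fix integers $m\geq n>0$. Vectors are columns, $\be_1,\dots,\be_m$ is the standard basis of $\RR^m$, and $\bh^\circ\in\RR^n$ consists of the first $n$ entries of $\bh\in\RR^m$. We write $[1,n]=\{1,\dots,n\}$ and $[a]_+=\max\{a,0\}$. Inequalities and $[\,\cdot\,]_+$ apply to vectors entry by entry.

\subsection{Cluster patterns}
Let $\FF$ be the field of rational functions in $m$ variables over $\QQ$. Let $\TT_n$ be the $n$-regular tree with edges labeled by $[1,n]$, and let $\mu_k(t)$ be the neighbor of $t$ along the label $k$. We consider a cluster pattern $(\bx_t,\widetilde B_t)_{t\in\TT_n}$ of geometric type \cite{FZ07}. Thus $\bx_t=(x_{1;t},\dots,x_{m;t})$ freely generates $\FF$, and $\widetilde B_t=(b_{ij;t})$ is an $m\times n$ integer matrix with skew-symmetrizable top block. The last $m-n$ variables are frozen.

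Let $\bb_{k;t}$ be the $k$th column of $\widetilde B_t$ and put $\hat y_{k;t}=\bx_t^{\bb_{k;t}}$. For $\varepsilon=\pm1$, let $E^t_{k,\varepsilon}$ be the matrix $I_m$ with its $k$th column replaced by $-\be_k+[-\varepsilon\bb_{k;t}]_+$. Its square is $I_m$. For $t'=\mu_k(t)$ we have $\bb_{k;t'}=-\bb_{k;t}$, so $E^{t'}_{k,-\varepsilon}=E^t_{k,\varepsilon}$. For either sign, the exchange relation can be written as
\begin{equation}\label{eq:x}
\bx_{t'}^{\bh}=\bx_t^{E\bh}\,(1+\hat y_{k;t}^{\,\varepsilon})^{h_k},\qquad E=E^t_{k,\varepsilon},\quad \bh\in\ZZ^m.
\end{equation}
A direct calculation \cite[Proposition 3.9]{FZ07} gives
\begin{equation}\label{eq:y}
\hat y_{k;t'}=\hat y_{k;t}^{-1},\qquad
\hat y_{j;t'}=\hat y_{j;t}\,\hat y_{k;t}^{[b_{kj;t}]_+}(1+\hat y_{k;t})^{-b_{kj;t}}\quad(j\neq k).
\end{equation}

Put $\cL(t)=\ZZ[x_{1;t}^{\pm1},\dots,x_{m;t}^{\pm1}]$. The \emph{upper cluster algebra} is $\cU=\bigcap_t\cL(t)$. A \emph{cluster monomial in $\bx_t$} is an element $\bx_t^\bh$ with $\bh\in\ZZ^m$ and $\bh^\circ\geq0$. Let $\FF_{>0}$ be the semifield of quotients of non-zero polynomials in $\bx_t$ with non-negative integer coefficients. By \eqref{eq:x}, it does not depend on $t$.

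\begin{theorem}[Laurent phenomenon, {\cite[Theorem 3.1]{FZ02}}]
All cluster variables, and hence all cluster monomials, lie in $\cU$.
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $u,v$ be cluster monomials and let $w\in\TT_n$.
\begin{itemize}
\item[(i)] If $\bx_w^\bh\in\cU$, then $\bh^\circ\geq0$.
\item[(ii)] If $uv$ is a cluster monomial in $\bx_w$, then so are $u$ and $v$.
\item[(iii)] The exponents of the monomials of $u\in\cL(w)$ lie in one coset of $\widetilde B_w\ZZ^n$.
\end{itemize}
\end{lemma}

\begin{proof}
The units of $\cL(w)$ are the Laurent monomials and their negatives. So (i) follows from \eqref{eq:x}, since $1+\hat y_{k;w'}$ is not a unit of $\cL(w')$ for $w'=\mu_k(w)$. In (ii), $u$ and $v$ are units of $\cL(w)$ that lie in $\FF_{>0}$. They are therefore Laurent monomials, and (i) applies.

By \eqref{eq:y}, the field $\QQ(\widehat\by_t)$ does not depend on $t$. So \eqref{eq:x} gives $u\,Q(\widehat\by_w)=\bx_w^\bg P(\widehat\by_w)$ for some $\bg$ and some integer polynomials $P,Q$ with $Q(\widehat\by_w)\neq0$. Grade the domain $\cL(w)$ by $\ZZ^m/\widetilde B_w\ZZ^n$. Both $Q(\widehat\by_w)$ and the right side are homogeneous, hence so is $u$.
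\end{proof}

\subsection{Compatible pairs}
Until Section \ref{sec:general}, $\cU$ is a \emph{$\mathsf\Lambda$-upper cluster algebra}. This means that we are given skew-symmetric integer $m\times m$ matrices $\Lambda_t$ and a matrix $S={\rm diag}(s_1,\dots,s_n)$ with $s_i\in\ZZ_{>0}$ such that
\begin{equation}\label{eq:L}
\widetilde B_t^T\Lambda_t=(S\mid{\bf 0}),\qquad
\Lambda_{\mu_k(t)}=(E^t_{k,\varepsilon})^T\Lambda_tE^t_{k,\varepsilon}
\end{equation}
for all $t$, $k$ and both signs $\varepsilon$. A skew-symmetric solution of the first equation at one vertex extends to such a family, by a matrix calculation \cite[Propositions 3.4 and 3.6]{BZ05}. The first equation forces $\widetilde B_t$ to have rank $n$, so $\hat y_{1;t},\dots,\hat y_{n;t}$ are algebraically independent.

\subsection{Tropical points, pointed elements and good elements}

\begin{definition}
A \emph{tropical point} is a family $\bq=(\bq^t)_{t\in\TT_n}$ of vectors in $\RR^m$ such that
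\begin{equation}\label{eq:q}
\bq^{\mu_k(t)}=E^t_{k,\varepsilon}\,\bq^t\qquad\text{whenever }\varepsilon q_k^t\leq0.
\end{equation}
\end{definition}

In coordinates, $q_k^t$ changes sign, and $q_i^t$ becomes $q_i^t+[-b_{ik;t}]_+q_k^t+b_{ik;t}[q_k^t]_+$ for $i\neq k$. This is the rule for the Langlands dual $Y$-pattern used in \cite{Cao23}, except that we allow real entries. Nothing changes if $q_k^t=0$. Any one vector $\bq^t$ may be chosen freely, and the others are continuous functions of it.

\begin{definition}[\cite{Qin24,Cao23}]
An element $u\in\cU$ is \emph{compatibly pointed} if for every $t$ we can write
\[
u=\bx_t^{\bg_u^t}F_u^t(\widehat\by_t),
\]
where $F_u^t\in\ZZ[y_1,\dots,y_n]$ has constant term $1$ and $\bg_u=(\bg_u^t)_t$ is a tropical point. It is \emph{good} if, in addition, every $F_u^t$ has non-negative coefficients.
\end{definition}

Since $\widetilde B_t$ has rank $n$, the \emph{extended $g$-vector} $\bg_u^t$ and the \emph{$F$-polynomial} $F_u^t$ are determined by $u$ and $t$.

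\section{Tropical invariant and $F$-invariant}\label{sec:inv}

\subsection{Degree functions arising from tropical points}
Let $\bq$ be a tropical point. Give the monomial $\bx_t^\bh$ the \emph{weight} $\bh^T\Lambda_t\bq^t$. By \eqref{eq:L},
\begin{equation}\label{eq:wt}
\hat y_{k;t}\ \text{ has weight }\ s_kq_k^t.
\end{equation}
For $0\neq f\in\cL(t)$, let $d_\bq^t(f)$ be the largest weight of a monomial of $f$. The \emph{top part} of $f$ is the sum of its terms of that weight. Top parts are multiplicative, because $\cL(t)$ is a domain. So $d_\bq^t$ extends uniquely to $\FF$, with $d_\bq^t(0)=-\infty$, in such a way that
\[
d_\bq^t(ff')=d_\bq^t(f)+d_\bq^t(f'),\qquad d_\bq^t(f+f')\leq\max\{d_\bq^t(f),d_\bq^t(f')\}.
\]

\begin{proposition}\label{pro:deg}
The function $d_\bq:=d_\bq^t$ on $\FF$ does not depend on $t$.
\end{proposition}

\begin{proof}
Let $t'=\mu_k(t)$. Choose $\varepsilon$ with $\varepsilon q_k^t\leq0$ and put $E=E^t_{k,\varepsilon}$. Then $d_\bq^t(1+\hat y_{k;t}^{\,\varepsilon})=0$ by \eqref{eq:wt}. Using \eqref{eq:x}, $E^2=I_m$, \eqref{eq:L} and \eqref{eq:q}, we get
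\[
d_\bq^t(\bx_{t'}^\bh)=\bh^TE^T\Lambda_t\bq^t=\bh^T(E^T\Lambda_tE)(E\bq^t)=d_\bq^{t'}(\bx_{t'}^\bh).
\]
Hence $d_\bq^t\leq d_\bq^{t'}$ on $\cL(t')$. By symmetry, $d_\bq^{t'}\leq d_\bq^t$ on $\cL(t)$. The two functions therefore agree on $\cL(t)\cap\cL(t')$. This ring contains $\bx_t$, so its fraction field is $\FF$.
\end{proof}

\subsection{The two invariants}
For compatibly pointed elements $u,v$, define
\[
\trop uv=d_{\bg_v}(u),\qquad \Finv uv=\trop uv+\trop vu.
\]

\begin{theorem}\label{thm:inv}
Let $u,v$ be compatibly pointed. The restriction of $d_{\bg_v}$ to $\FF_{>0}$ is the unique semifield homomorphism $\beta_v$ described in Theorem \ref{thm:A}. In particular, $\trop uv=\beta_v(u)$ when $u$ is good or is a cluster monomial. Statements {\rm(i)--(iii)} of Theorem \ref{thm:A} hold for $u$ and $v$.
\end{theorem}

\begin{proof}
Polynomials with non-negative coefficients add without cancellation. Passing to a common denominator, we see that $d_{\bg_v}$ turns sums in $\FF_{>0}$ into maxima. It has the required values on every cluster by Proposition \ref{pro:deg}. Uniqueness holds because one cluster generates $\FF_{>0}$.

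For (i), compute $d_{\bg_v}(u)$ from $u=\bx_w^{\bg_u^w}F_u^w(\widehat\by_w)$ using \eqref{eq:wt}. For (ii), add the two instances of (i). The terms with $\Lambda_w$ cancel by skew-symmetry, and $F[\br]\geq0$ whenever $F$ has constant term $1$. For (iii), apply (ii) at a vertex where $F_u^w=1$.
\end{proof}

\section{Cluster monomials are compatibly pointed}\label{sec:pointed}

\subsection{Top parts along a mutation path}
For $f,f'\in\FF^\times$, write $f\sim_\bq f'$ if $d_\bq(f/f'-1)<0$. The elements $1+\delta$ with $d_\bq(\delta)<0$ form a multiplicative group, so $\sim_\bq$ is an equivalence relation that respects products and inverses. For $f\in\cL(w)$, the relation $f\sim_\bq\bx_w^\bh$ says that the top part of $f$ in $\cL(w)$ is $\bx_w^\bh$.

\begin{lemma}\label{lem:top}
Let $k\in[1,n]$ and let $\bq$ be a tropical point with $q_k^w=0$. If $f\in\cU$ and $f\sim_\bq\bx_w^\bh$, then $h_k\geq0$.
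\end{lemma}

\begin{proof}
Put $w'=\mu_k(w)$. By \eqref{eq:x}, $\bx_w^\bh=\bx_{w'}^{\bh'}(1+\hat y_{k;w'})^{h_k}$ for some $\bh'$. Suppose $h_k<0$. Then $f\cdot(1+\hat y_{k;w'})^{-h_k}$ lies in $\cL(w')$ and has top part $\bx_{w'}^{\bh'}$. Since $q_k^{w'}=0$, the binomial $1+\hat y_{k;w'}$ is its own top part. It therefore divides the monomial $\bx_{w'}^{\bh'}$ in $\cL(w')$, which is impossible.
\end{proof}

\begin{proposition}\label{pro:cone}
Fix $t\in\TT_n$ and $\eta=\pm1$. Let $C$ be the set of tropical points $\bq$ with $\eta q_i^t>0$ for all $i\in[1,n]$. For each vertex $w$ there is a matrix $G\in GL_m(\ZZ)$, fixing $\be_{n+1},\dots,\be_m$, such that for all $\bq\in C$:
\begin{itemize}
\item[(a)] $\bq^w=G\bq^t$, and $\bx_t^\bh\sim_\bq\bx_w^{G\bh}$ for all $\bh\in\ZZ^m$;
\item[(b)] $q_k^w\neq0$ for all $k\in[1,n]$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that (a) implies (b). Suppose $q_k^w=0$ for some $\bq\in C$. For $i\in[1,n]$ we have $x_{i;t}\in\cU$ and $x_{i;t}\sim_\bq\bx_w^{G\be_i}$, so $G_{ki}\geq0$ by Lemma \ref{lem:top}. The $k$th row of $G$ is non-zero, and $G_{ki}=0$ for $i>n$. Hence
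\[
\eta q_k^w=\sum_{i=1}^nG_{ki}\,\eta q_i^t>0,
\]
a contradiction.

We now construct $G$ by induction on the distance from $t$ to $w$, starting with $G=I_m$ at $w=t$. Suppose $G$ works at $w$, and let $w'=\mu_k(w)$. By (a) and (b), $q_k^w$ is a linear function of $\bq^t$ with no zero on the convex set $\{\bq^t\mid\bq\in C\}$. So there is one sign $\varepsilon$ with $\varepsilon q_k^w<0$ for all $\bq\in C$. Put $E=E^w_{k,\varepsilon}$. Then $\bq^{w'}=EG\bq^t$. Also $1+\hat y_{k;w}^{\,\varepsilon}\sim_\bq1$ by \eqref{eq:wt}, so \eqref{eq:x} gives
\[
\bx_{w'}^{EG\bh}\sim_\bq\bx_w^{G\bh}\sim_\bq\bx_t^\bh.
\]
Thus $EG$ satisfies (a), and hence (b), at $w'$.
\end{proof}

\subsection{$g$-vectors and $G$-matrices}

\begin{theorem}\label{thm:pointed}
Every cluster monomial is compatibly pointed.
\end{theorem}

\begin{proof}
Let $u=\bx_t^\bh$ with $\bh^\circ\geq0$, and let $\bp$ be the tropical point with $\bp^t=\bh$. Fix a vertex $w$, and let $G$ be the matrix of Proposition \ref{pro:cone} for $\eta=1$. The equality in (a) extends to the closure of $C$ by continuity, so $\bp^w=G\bh$. By (a), the monomial $\bx_w^{\bp^w}$ is the top part of $u\in\cL(w)$ for any point of $C$. In particular, it occurs in $u$ with coefficient $1$. By Lemma \ref{lem:basic}(iii),
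\[
u=\bx_w^{\bp^w}F(\widehat\by_w),
\]
where $F$ is a \emph{Laurent} polynomial with constant term $1$. It remains to show that $F$ has no negative exponents.

Fix $i\in[1,n]$, and let $\bq$ be the tropical point with $\bq^w=-\be_i$. Apply Proposition \ref{pro:cone} with $\eta=-1$ and with $t$ and $w$ interchanged, and call the resulting matrix $G'$. As above, $\bq^t=-G'\be_i$, and the monomial $\bx_t^{G'\be_i}=\bx_t^{-\bq^t}$ occurs in $x_{i;w}\in\cL(t)$. Therefore, by Proposition \ref{pro:deg} and the skew-symmetry of $\Lambda_t$ and $\Lambda_w$,
\[
d_\bq(u)=(\bp^t)^T\Lambda_t\bq^t=d_\bp(\bx_t^{-\bq^t})
\;\leq\; d_\bp(x_{i;w})=\be_i^T\Lambda_w\bp^w=d_\bq(\bx_w^{\bp^w}).
\]
So $d_\bq(F(\widehat\by_w))\leq0$. By \eqref{eq:wt}, this says that $-s_ia_i\leq0$ for every monomial $\by^\ba$ of $F$.
\end{proof}

Let $G_t^w$ be the $m\times m$ matrix whose $j$th column is the extended $g$-vector of $x_{j;t}$ at $w$.

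\begin{corollary}\label{cor:G}
The matrix $G_t^w$ is invertible, and each of its first $n$ rows is either non-negative or non-positive. A cluster monomial $\bx_t^\bh$ has extended $g$-vector $G_t^w\bh$ at $w$.
\end{corollary}

\begin{proof}
The preceding proof shows that $\bg_u^w=G\bh$ for $u=\bx_t^\bh$, where $G$ is the matrix of Proposition \ref{pro:cone} for $\eta=1$. In particular, $G_t^w=G$. By (b), for $k\in[1,n]$ the linear form $\sum_{i=1}^nG_{ki}q_i$ has no zero with all $q_i>0$. So its coefficients cannot have opposite signs.
\end{proof}

\section{Products of cluster monomials}\label{sec:product}

\subsection{Keeping rows of a $G$-matrix non-negative}

\begin{proposition}\label{pro:walk}
Let $K\subseteq[1,n]$ and $t_0,t\in\TT_n$. There is a vertex $w$, reached from $t_0$ by mutations in directions from $K$, such that the rows of $G_t^w$ indexed by $K$ are non-negative.
\end{proposition}

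\begin{proof}
We use induction on the distance from $t_0$ to $t$. For $t=t_0$, take $w=t_0$. Suppose $w$ works for $t$, and let $t'=\mu_j(t)$. If $w$ also works for $t'$, there is nothing to do. Otherwise, by Corollary \ref{cor:G}, the $k$th row of $G_{t'}^w$ is non-positive for some $k\in K$. We claim that $w'=\mu_k(w)$ works for $t'$.

The clusters $\bx_t$ and $\bx_{t'}$ differ only in position $j$. So deleting the $j$th column from $G_t^w$ or from $G_{t'}^w$ leaves the same $m\times(m-1)$ matrix $H$. The $k$th row of $H$ is both non-negative and non-positive, so it is zero. Since $H$ has rank $m-1$, no other row of $H$ is zero. Hence each row of $H$ indexed by $K\setminus\{k\}$ has a positive entry.

Now pass from $w$ to $w'$ using \eqref{eq:q}. The columns of $H$ have $k$th entry zero, so they do not change. Each row of $G_{t'}^{w'}$ indexed by $K\setminus\{k\}$ thus has a positive entry, and is non-negative by Corollary \ref{cor:G}. The $k$th row of $G_{t'}^{w'}$ is the negative of the $k$th row of $G_{t'}^w$, so it is non-negative too.
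\end{proof}

\subsection{Vanishing of the $F$-invariant}

\begin{theorem}\label{thm:main}
Let $u,v$ be cluster monomials of a $\mathsf\Lambda$-upper cluster algebra. Then $uv$ is a cluster monomial if and only if $\Finv uv=0$.
\end{theorem}

\begin{proof}
If $uv$ is a cluster monomial in $\bx_w$, then $F_u^w=F_v^w=1$ by Lemma \ref{lem:basic}(ii). So $\Finv uv=0$ by Theorem \ref{thm:inv}.

Conversely, suppose $\Finv uv=0$. Write $u=\bx_{t_0}^\bh$, and let $v$ be a cluster monomial in $\bx_t$. Put $K=\{k\in[1,n]\mid h_k=0\}$ and take $w$ as in Proposition \ref{pro:walk}. No factor of $u$ is mutated on the way from $t_0$ to $w$, so $u=\bx_w^\bh$.

Put $z=x_{1;t}\cdots x_{m;t}$. Since $z$ and $v$ are cluster monomials in the same cluster, $\Finv zv=0$. The entries $r_1,\dots,r_m$ of $\bg_z^w$ are the row sums of the invertible matrix $G_t^w$. Hence $r_k>0$ for $k\in K$.

Let $\by^\ba$ be a monomial of $F_v^w$. Formula (ii) of Theorem \ref{thm:A} at the vertex $w$ gives
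\[
\sum_{i=1}^ns_ia_ih_i\leq\Finv uv=0,\qquad\sum_{i=1}^ns_ia_ir_i\leq\Finv zv=0.
\]
The first inequality forces $a_i=0$ for $i\notin K$. The second then forces $a_i=0$ for $i\in K$. So $F_v^w=1$, and $v$ is a Laurent monomial in $\bx_w$. By Lemma \ref{lem:basic}(i), it is a cluster monomial in $\bx_w$, and so is $uv$.
\end{proof}

\begin{example}
Let $\widetilde B_{t_0}=\Lambda_{t_0}=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Mutating in directions $1,2,1$ gives the clusters
\[
(x_1,x_2),\quad(x_3,x_2),\quad(x_3,x_4),\quad(x_5,x_4),
\]
where $x_{i-1}x_{i+1}=1+x_i$. Take $u=x_1$ and $v=x_5$, so that $K=\{2\}$. Along this path, the second row of $G_t^{t_0}$ is $(0,1)$, $(1,1)$, $(1,0)$, $(-1,0)$. The vertex $w$ stays at $t_0$ until the last step and then moves to $\mu_2(t_0)$. The cluster there is $(x_1,x_5)$.
\end{example}

\subsection{Arbitrary coefficients}\label{sec:general}
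We now drop the matrices $\Lambda_t$. Let $\cU$ have initial matrix $\left[\begin{smallmatrix}B\\P\end{smallmatrix}\right]$ of any rank, and fix a skew-symmetrizer $S$ of $B$. The matrices
\[
\begin{bmatrix}B\\P\\I_n\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}0&0&-S\\0&0&0\\S&0&-SB\end{bmatrix}
\]
satisfy the first equation of \eqref{eq:L}. They define a $\mathsf\Lambda$-upper cluster algebra $\overline\cU$ with $n$ new frozen variables, clusters $\bar\bx_t$ and Laurent rings $\overline\cL(t)$. Setting the new variables equal to $1$ gives a homomorphism $\pi\colon\overline\cU\to\cU$ with $\pi(\bar x_{j;t})=x_{j;t}$ for $j\leq m$. It can be computed on the Laurent expansion at any vertex.

A \emph{lift} of a cluster monomial $u\in\cU$ is a cluster monomial $\bar u\in\overline\cU$ with $\pi(\bar u)=u$. As in \cite[Section 4.4]{Cao23}, put $\Finv uv=\Finv{\bar u}{\bar v}$.

\begin{lemma}\label{lem:lift}
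If $u=\bx_w^\bh$ is a cluster monomial, then every lift of $u$ is $\bar\bx_w^{(\bh,{\bf 0})}$ times a Laurent monomial in the new variables.
\end{lemma}

\begin{proof}
Write $\bar uQ=R$, where $Q,R\in\overline\cL(w)$ are non-zero and have non-negative coefficients. For $j\leq m$, applying $\pi$ does not change the highest or the lowest exponent of the $j$th variable in $Q$ or in $R$. These exponents are additive under products, so the same holds for $\bar u$. Hence $\bar u=\phi\cdot\bar\bx_w^{(\bh,{\bf 0})}$, where $\phi$ is a Laurent polynomial in the new variables and $\pi(\phi)=1$. Choose $t$ such that $\bar u$ is a monomial in $\bar\bx_t$. Both factors lie in $\overline\cL(t)$, so $\phi$ is a unit there, and hence a Laurent monomial.
\end{proof}

\begin{theorem}\label{thm:general}
For cluster monomials $u,v$ of $\cU$, the number $\Finv uv$ does not depend on the lifts. It is zero if and only if $uv$ is a cluster monomial.
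\end{theorem}

\begin{proof}
By Lemma \ref{lem:lift}, two lifts differ by a frozen monomial. This changes neither the $F$-polynomials nor the first $n$ entries of the extended $g$-vectors, so it does not affect formula (ii) of Theorem \ref{thm:A}. By Lemmas \ref{lem:basic}(ii) and \ref{lem:lift}, $uv$ is a cluster monomial if and only if $\bar u\bar v$ is one. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
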